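\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\bp}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Global Existence and Bounded Highest Energy for 2D Incompressible Elastodynamics with Large Density Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-dimensional incompressible Hookean elastodynamics in a body of variable density $\rho$. We assume that $\rho-1$ is smooth with compact support and that $2\rho+y\cdot\nabla\rho>0$, which allows an arbitrarily large density contrast. We prove that small initial displacements generate global classical solutions, that these solutions scatter, and that their generalized energy stays bounded up to and including the highest order. Earlier global results required the density to be constant or close to a constant. For radial densities our condition is also necessary for the energy bound. The proof has three ingredients. The first is a local energy estimate without loss of derivatives for the nonlocal linearized system. The second is a bound for the pressure, which now has a large linear part, showing that it still behaves like a null form near the light cone. The third is a good unknown, localized near the inhomogeneity, which removes a loss of derivatives and keeps the nonlinearity cubic in the wave zone.
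\end{abstract}

\section{Introduction}

This paper is about the long time behavior of an incompressible Hookean solid whose density varies from point to point. In Eulerian coordinates the equations are
\begin{equation}\label{euler}
\begin{cases}
\partial_t\varrho+v\cdot\nabla\varrho=0,\qquad \nabla\cdot v=0,\\
\varrho(\partial_tv+v\cdot\nabla v)+\nabla p=\nabla\cdot(FF^T),\\
\partial_tF+v\cdot\nabla F=\nabla v\,F .
\end{cases}
\end{equation}
Let $X(t,y)=y+Y(t,y)$, $y\in\R^2$, be the deformation, so that $F=\nabla X$, and let $\rho(y)$ be the density of the particle $y$. With $A=(\nabla X)^{-1}$, the system becomes
\begin{equation}\label{main}
\rho(y)\partial_t^2Y-\Delta Y+A^T\nabla p=0,\qquad \det(I+\nabla Y)=1 .
\end{equation}

The case $\rho\equiv1$ is well understood. In three dimensions, small solutions are global by the work of Ebin \cite{Eb} and Sideris and Thomases \cite{ST1,ST2}, and Lei and F.~Wang \cite{LW} showed that their highest-order energy does not grow. In two dimensions, where waves decay only like $t^{-1/2}$, Lei, Sideris and Zhou \cite{LSZ} proved almost global existence. Global existence is due to Lei \cite{Lei}, with a second proof by X.~Wang \cite{Wa}, and Cai \cite{Cai} obtained the bound for the highest-order energy.

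Much less is known for inhomogeneous bodies. Yin \cite{Yin} proved global existence for a two-dimensional model, and Cui and Yin \cite{CY} treated the three-dimensional problem; see \cite{YC} for compressible materials. In \cite{Yin,CY} the density is a small disturbance of a constant. To our knowledge, no global result allowing a large variation of the density was known for \eqref{euler} in either dimension.

We remove this smallness assumption. Throughout, $\rho>0$ and $\rho-1\in C_c^\infty(\R^2)$. Our only other hypothesis is the Herglotz condition
\begin{equation}\label{H}
2\rho+y\cdot\nabla\rho>0\qquad\text{on }\R^2 .
\end{equation}
It holds for light inclusions with $y\cdot\nabla\rho\ge0$, and for heavy inclusions whose density falls off more slowly than $|y|^{-2}$. It imposes no symmetry and no bound on $\sup\rho/\inf\rho$. The generalized energy $E_N$ and the class of admissible data are defined in Section 2.

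\begin{theorem}\label{T1}
Assume \eqref{H} and let $N\ge14$. There are constants $\epsilon_0,M>0$, depending only on $\rho$ and $N$, with the following property. For admissible data with $E_N^{1/2}(0)\le\epsilon\le\epsilon_0$, the system \eqref{main} has a unique global smooth solution, and
\[
E_N^{1/2}(t)\le M\epsilon,\qquad \|\partial Y(t)\|_{L^\infty}\le M\epsilon(1+t)^{-1/2}\qquad\text{for all }t\ge0 .
\]
Moreover, there is a divergence-free solution $Y^+$ of $\partial_t^2Y^+-\Delta Y^+=0$ such that $\|\partial(Y-Y^+)(t)\|_{L^2}\to0$ as $t\to\infty$.
\end{theorem}

Some geometric condition is needed, and for radial densities \eqref{H} is exactly the right one.

\begin{theorem}\label{T2}
Let $N\ge14$. If the metric $\rho(y)|dy|^2$ has a geodesic that stays bounded for all positive times, then there are no constants $\epsilon_0,M$ for which the energy bound of Theorem \ref{T1} holds. In particular, for radial $\rho$ the conclusion of Theorem \ref{T1} holds if and only if \eqref{H} does.
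\end{theorem}

Theorem \ref{T2} concerns the energy bound; we do not decide whether global existence alone survives trapping. We also treat only the Hookean energy with constant shear modulus.

We recall why the homogeneous problem is tractable in two dimensions. There the pressure is a nonlocal quadratic null form, as observed and exploited in \cite{LSZ,LW}. In Lagrangian coordinates this makes the divergence-free part of the equation cubic \cite{Lei}. The weighted estimates of Klainerman and Sideris \cite{KS} and the ghost weight of Alinhac \cite{Al} then close the argument. A large variation of $\rho$ affects each of these steps. The vector fields no longer commute with the equation, and the commutators are linear, large and of top order. The pressure acquires a linear part, which is not compactly supported. Finally, the density couples the divergence-free part of $Y$ to two time derivatives of its gradient part, which costs a derivative.

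Our proof has three corresponding ingredients. First, we control the commutators by local energy decay, as is done for obstacle problems \cite{KSS}. The usual Morawetz multipliers do not preserve the divergence constraint, but dilations do. We therefore use Mourre's differential inequality \cite{Mo} with the generator of dilations, in a form that is uniform in the frequency and loses no derivative (Lemma \ref{res}). Second, we show that the pressure gradient is square integrable in time near the inhomogeneity, while near the light cone it is as small as a null form (Lemma \ref{press}). The displacement gradient decays almost like $t^{-1}$ in the first region, so the product of the two is integrable in time everywhere. Third, we use the pulled-back fields $A\partial Y$, which are exactly divergence free. Using them globally would create quadratic terms and make the highest energy grow. We use them only near the inhomogeneity, where those terms are harmless (see \eqref{good}).

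Section 2 fixes notation and records the algebraic structure of \eqref{main}. Section 3 contains the commutation formulas, and Section 4 some calculus inequalities. The linear theory is in Section 5. We prove weighted and pointwise estimates in Section 6 and bound the pressure in Section 7. Theorem \ref{T1} is proved in Section 8, and Theorem \ref{T2} in Section 9.

\section{Preliminaries}

We write $\|\cdot\|$ for the norm of $L^2(\R^2)$, and $r=|y|$, $\la s\ra=(1+s^2)^{1/2}$, $\partial=(\partial_0,\partial_1,\partial_2)=(\partial_t,\nabla)$. Implicit constants depend only on $\rho$ and $N$. Let $\PP$ be the Leray projection and $\QQ=I-\PP$. Set
\[
a=\rho-1,\qquad \Box=\partial_t^2-\Delta,\qquad \cP=\rho\partial_t^2-\Delta=\Box+a\partial_t^2 .
\]
Fix a ball $B=\{r<R_0\}$, $R_0\ge1$, containing the support of $a$, and a function $\chi\in C_c^\infty(B)$ equal to $1$ near that support. The letter $b$, with or without indices, denotes functions in $C_c^\infty(B)$ that depend only on $\rho$ and $N$.

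Let $\Omega=y^\perp\cdot\nabla$ and $S=t\partial_t+y\cdot\nabla$. On vector fields we use $\widetilde\Omega Z=\Omega Z-Z^\perp$. For a word $I$ in the five letters
\[
\Gamma=(\partial_t,\partial_1,\partial_2,\widetilde\Omega,S),
\]
let $\Gamma^I$ be the corresponding product, and put $Y_I=\Gamma^IY$. The generalized energy is
\[
E_N(t)=\sum_{|I|\le N}\big(\|\partial Y_I(t)\|^2+\|\partial^2Y_I(t)\|^2\big).
\]
Data $(Y,\partial_tY)|_{t=0}=(Y_0,Y_1)$ are \emph{admissible} if all their derivatives with respect to $\nabla$, $\Omega$, $y\cdot\nabla$ belong to $L^2$, if $|\nabla Y_0|\le1/2$, and if
\[
\det(I+\nabla Y_0)=1,\qquad \dv\big((I+\nabla Y_0)^{-1}Y_1\big)=0 .
\]
The time derivatives in $E_N(0)$ are computed from the equation.

We take for granted the standard local theory, obtained by the energy method for \eqref{euler} (compare \cite{ST2,CY}). Admissible data give a unique local smooth solution, all of whose generalized energies are finite and continuous in time. It continues as long as $E_N$ stays small. Our task is thus to prove an a priori estimate.

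By a null form $Q$ we mean one of
\[
Q_0(g,h)=\partial_tg\,\partial_th-\nabla g\cdot\nabla h,\qquad Q_{\alpha\beta}(g,h)=\partial_\alpha g\,\partial_\beta h-\partial_\beta g\,\partial_\alpha h,
\]
applied to components of vectors or matrices. In two dimensions $A-I$ is the adjugate of $\nabla Y$, so it is linear in $\nabla Y$. Define
\[
f=\cP Y=-A^T\nabla p,\qquad K_\alpha=(A-I)\partial_\alpha Y\quad(\alpha=0,1,2).
\]

\begin{lemma}
The components of $K_\alpha$ are null forms $\pm Q_{\alpha j}(Y^1,Y^2)$, and
\begin{gather}
\dv(\partial_\alpha Y+K_\alpha)=0,\qquad f=-\nabla p-\nabla Y^Tf,\label{id1}\\
f=\QQ(a\partial_t^2Y)-\QQ\big(Q_0(A,Y)+(A-I)(f-a\partial_t^2Y)\big)-\PP(\nabla Y^Tf),\label{id2}\\
\cP\partial_\alpha Y=\partial_\alpha f-(\partial_\alpha\rho)\partial_t^2Y,\label{id3}\\
\cP K_\alpha=(\cP A)\partial_\alpha Y+(A-I)\cP\partial_\alpha Y+2Q_0(A,\partial_\alpha Y)+2a\,\partial_tA\,\partial_t\partial_\alpha Y .\label{id4}
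\end{gather}
Here $\cP A$ is the adjugate of $\cP\nabla Y$, which is given by \eqref{id3}.
\end{lemma}

\begin{proof}
The first claim is read off from the adjugate. Differentiating $\det\nabla X=1$ and using Piola's identity gives $\dv(A\partial_\alpha Y)=0$. Multiplying $f=-A^T\nabla p$ by $(\nabla X)^T$ gives the second identity in \eqref{id1}, and hence $\PP f=-\PP(\nabla Y^Tf)$. Next,
\[
0=\partial_t\dv(A\partial_tY)-\sum_j\partial_j\dv(A\partial_jY)=\dv\big(A\Box Y+Q_0(A,Y)\big).
\]
Since $\Box Y=f-a\partial_t^2Y$, this determines $\QQ f$ and proves \eqref{id2}. The last two identities are the Leibniz rule.
\end{proof}

\section{Commutation}

Let $\tG^I$ be $\Gamma^I$ with each $S$ replaced by $S+2$, so that $\Box\Gamma^I=\tG^I\Box$ and $\partial_t^2\Gamma^I=\tG^I\partial_t^2$. These operators commute with $\PP$ and $\QQ$, and $[\Gamma,\partial]$ is a constant linear combination of the $\partial$. Put
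\[
f_I=\tG^If,\qquad K_{\alpha,I}=\Gamma^IK_\alpha,
\]
and let $n(I)$ be the number of letters of $I$ other than $\partial_t$.

When $\tG^I$ is applied to $a\partial_t^2Z$, a letter that falls on $a$ gives zero if it is $\partial_t$. Otherwise it leaves a term $b\,\partial_t(\partial_t\Gamma^{J'}Z)$ with $|J'|<|I|$ and $n(J')<n(I)$. Therefore
\begin{equation}\label{comm}
\cP\Gamma^IZ=\tG^I\cP Z+\sum_{|J|\le|I|,\ n(J)<n(I)}b_J\,\partial_t\Gamma^JZ .
\end{equation}
Similarly,
\begin{equation}\label{box}
\Box Y_I=f_I-\tG^I(a\partial_t^2Y),\qquad \tG^I(a\partial_t^2Y)=\sum_{|J|\le|I|}b_J\,\partial_t^2Y_J .
\end{equation}

Two kinds of quadratic expressions will occur. In both, $|J|+|L|\le N$.
\begin{itemize}
\item A \emph{null term} is a linear combination, with bounded coefficients, of expressions $Q(\partial^iY_J,\partial^jY_L)$ with $i,j\in\{0,1\}$.
\item A \emph{source term} is a linear combination of products $\partial^iY_J\cdot g_L$, where $i\in\{1,2\}$ and $g_L$ is one of $f_L$, $\partial f_L$, $b\,\partial_t\partial Y_L$.
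\end{itemize}
The vector fields obey the Leibniz rule on null forms, up to null forms of lower order. So for $|I|\le N$, the functions $K_{\alpha,I}$ and $\partial K_{\alpha,I}$ are null terms. So is $\nabla\dv Y_I$, because $\dv Y=-Q_{12}(Y^1,Y^2)$. By \eqref{id3}, \eqref{id4} and \eqref{comm}, the functions $\tG^I\cP K_\alpha$ and $\cP K_{\alpha,I}$ are sums of null terms and source terms.

\section{Calculus Inequalities}

The good derivatives and the weight that we use are
\[
\bp=(\partial_t+\partial_r,\ r^{-1}\Omega),\qquad d=\min(\la t-r\ra,\la t\ra).
\]

\begin{lemma}
For smooth functions that decay at infinity,
\begin{gather}
|Q(g,h)|\lesssim|\bp g||\partial h|+|\partial g||\bp h|,\qquad |\partial_r\bp g|\lesssim|\bp\nabla g|,\label{c1}\\
\la t\ra|\bp g|\lesssim|g|+|\Gamma g|+d|\partial g|\qquad(r\ge t/2),\label{c2}\\
\|d\,\partial^2g\|\lesssim\|\partial g\|+\|\partial\Gamma g\|+\la t\ra\|\Box g\| .\label{c3}
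\end{gather}
If the norms on the right are taken over $\{|y|\ge r\}$, then
\begin{equation}\label{c4}
r\|g(r\,\cdot)\|_{L^2(S^1)}^2\lesssim\|g\|\|\partial_rg\|,\qquad
rd\,\|g(r\,\cdot)\|_{L^2(S^1)}^2\lesssim\|g\|\big(\|g\|+\|d\,\partial_rg\|\big).
\end{equation}
For $t\ge2$,
\begin{equation}\label{c5}
\|g\|_{L^\infty}\lesssim t^{-1}\log t\,\big(\|g\|+t\|\nabla g\|_{H^1}\big).
\end{equation}
If $h$ is supported in $\overline B$ and $R\ge2R_0$, then
\begin{equation}\label{c6}
\|\QQ h\|_{L^2(r\ge R)}\lesssim R^{-1}\|h\|_{H^{-1}} .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{c1}, write the derivatives in the frame $\partial_t\pm\partial_r$, $r^{-1}\Omega$. For \eqref{c2}, use
\[
2S=(t+r)(\partial_t+\partial_r)+(t-r)(\partial_t-\partial_r).
\]
The inequality of Klainerman and Sideris \cite{KS} states that
\[
\la t-r\ra\big(|\Delta g|+|\partial_t\partial g|\big)\lesssim|\partial g|+|\partial\Gamma g|+(t+r)|\Box g| .
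\]
Multiply it by $d/\la t-r\ra$. Since $|\nabla d|\le1$, integration by parts gives $\|d\nabla^2g\|\lesssim\|d\Delta g\|+\|\nabla g\|$, and \eqref{c3} follows. For \eqref{c4}, integrate $\partial_r|g|^2$ and $\partial_r(d|g|^2)$ from $r$ to infinity. For \eqref{c5}, split the frequencies at $1/t$ and $1$ and use Bernstein's inequality. Finally, the kernel of $\QQ$ is smooth and homogeneous of degree $-2$ away from the origin, which gives \eqref{c6}.
\end{proof}

\section{Local Energy Decay}

We now study the linear system
\begin{equation}\label{lin}
\cP U+\nabla\pi=F_1+F_2,\qquad \dv U=0,\qquad \operatorname{supp}F_2(t)\subset\overline B .
\end{equation}
Let $\mathcal H$ be the space of divergence-free fields in $H^1(\R^2;\mathbb C^2)$. Differential operators are regarded as maps $\mathcal H\to\mathcal H^*$, so no pressure appears in the next lemma.

\begin{lemma}\label{res}
Assume \eqref{H}. If $\operatorname{Im}z>0$ and $g\in L^2(B)$, then
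\[
|z|\,\|(-\Delta-z^2\rho)^{-1}g\|_{L^2(B)}\lesssim\|g\| .
\]
\end{lemma}

\begin{proof}
Put $\zeta=z^2$ and $T_0=-\Delta-\zeta\rho$. Give $\mathcal H$ the norm $\|u\|_\zeta^2=\|\nabla u\|^2+|\zeta|\|u\|^2$, and let $\|\cdot\|_*$ be the dual norm. The operator $D=y\cdot\nabla+1$ is skew-adjoint in $L^2$, and the group it generates preserves $\mathcal H$. We claim that
\begin{equation}\label{mourre}
|\la T_0^{-1}g,g\ra|^{1/2}\lesssim\kappa^{-1/2}\|g\|_*+\kappa^{1/2}\|Dg\|_*\qquad(0<\kappa\le1).
\end{equation}
If $\operatorname{Re}\zeta\le|\zeta|/2$, then $|\la T_0u,u\ra|\gtrsim\|u\|_\zeta^2$ and the claim is immediate. Otherwise we may assume, after complex conjugation, that $\operatorname{Im}\zeta>0$.

By \eqref{H} there is $\beta\in(0,2)$ such that $m=\beta\rho+y\cdot\nabla\rho$ is bounded below by a positive constant. Then
\[
[T_0,D]=-2\Delta+\zeta\,y\cdot\nabla\rho=\beta T_0+C+i(\operatorname{Im}\zeta)m,\qquad C=-(2-\beta)\Delta+(\operatorname{Re}\zeta)m .
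\]
We have $\la Cu,u\ra\sim\|u\|_\zeta^2$, and the form $[C,D]$ is bounded on $\mathcal H$ uniformly in $\zeta$. For $0\le\tau\le1$ let
\[
T_\tau=T_0-i\tau C,\qquad G_\tau=T_\tau^{-1},\qquad \varphi(\tau)=\la G_\tau g,g\ra .
\]
Taking imaginary parts gives
\begin{equation}\label{im}
\tau\|u\|_\zeta^2+(\operatorname{Im}\zeta)\|u\|^2\lesssim|\varphi(\tau)|\qquad\text{for }u=G_\tau g\text{ and }u=G_\tau^*g .
\end{equation}
In particular $|\varphi(\tau)|\lesssim\tau^{-1}\|g\|_*^2$. Moreover $\partial_\tau G_\tau=iG_\tau CG_\tau$, where
\[
C=[T_\tau,D]-\beta T_\tau-i(\operatorname{Im}\zeta)m+i\tau\big([C,D]-\beta C\big).
\]
Differentiating $e^{sD}G_\tau e^{-sD}$ at $s=0$ justifies the identity $G_\tau[T_\tau,D]G_\tau=DG_\tau-G_\tau D$ when tested on $g$. Hence, by \eqref{im},
\[
|\varphi'(\tau)|\lesssim\tau^{-1/2}\|Dg\|_*|\varphi(\tau)|^{1/2}+|\varphi(\tau)| .
\]
Integrating this inequality for $|\varphi|^{1/2}$ from $\tau=\kappa$ down to $\tau=0$ proves \eqref{mourre}.

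Since $Dg=\partial_j(y_jg)-g$ and $g$ is supported in $\overline B$, we have $\|Dg\|_*\lesssim\|g\|+\|g\|_*$. If $|z|\ge1$, then $\|g\|_*\le|z|^{-1}\|g\|$, and we take $\kappa=|z|^{-1}$. If $|z|\le1$, Ladyzhenskaya's inequality gives $\|u\|_{L^4}\lesssim|z|^{-1/2}\|u\|_\zeta$. Then $\|g\|_*\lesssim|z|^{-1/2}\|g\|$, and we take $\kappa=1$. In both cases $|\la T_0^{-1}g,g\ra|\lesssim|z|^{-1}\|g\|^2$. Polarization completes the proof.
\end{proof}

\begin{lemma}\label{linp}
A solution of \eqref{lin} satisfies, at each time and for $R\ge2R_0$,
\begin{gather}
\|\nabla\pi\|\lesssim\|F_1\|+\|F_2\|+\|\curl U\|_{L^2(B)},\label{p1}\\
\|\nabla\pi\|_{L^2(r\ge R)}\lesssim\|F_1\|+R^{-1}\big(\|\nabla U\|+\|F_2\|\big).\label{p2}
\end{gather}
\end{lemma}

\begin{proof}
Pair \eqref{lin} with $\rho^{-1}\nabla\pi$. The term containing $\partial_t^2U$ vanishes. Since $\Delta U=\nabla^\perp\curl U$,
\[
\int\rho^{-1}\Delta U\cdot\nabla\pi=-\int\curl U\ \nabla^\perp(\rho^{-1})\cdot\nabla\pi ,
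\]
which proves \eqref{p1}. Next, $\nabla\pi=\QQ F_1+\QQ(F_2-a\partial_t^2U)$, and
\[
a\partial_t^2U=a\rho^{-1}(\Delta U-\nabla\pi+F_1+F_2).
\]
By \eqref{p1}, the $H^{-1}$ norm of this is $\lesssim\|\nabla U\|+\|F_1\|+\|F_2\|$. Now apply \eqref{c6}.
\end{proof}

Let $T_1=16R_0$. We use the time blocks
\[
\mathcal I_T=[0,T]\ \ (T\le T_1),\qquad \mathcal I_T=[T/2,T]\ \ (T>T_1),
\]
and write $\|\cdot\|_T$ for the norm of $L^2(\mathcal I_T\times\R^2)$. On an interval $[0,T_*]$ define
\begin{equation}\label{X}
\|Z\|_{\cX}=\sup_{t\le T_*}\|\partial Z(t)\|+\|\partial_tZ\|_{L^2([0,T_*]\times B)}+\sup_{T\le T_*}\big\|\mathbf 1_{r\ge t/2}\la t-r\ra^{-3/5}\bp Z\big\|_T .
\end{equation}

\begin{lemma}\label{led}
Assume \eqref{H}. A solution of \eqref{lin} on $[0,T_*]$ satisfies, uniformly in $T_*$,
\[
\|U\|_{\cX}\lesssim\|\partial U(0)\|+\|F_1\|_{L^1_tL^2_y}+\|F_2\|_{L^2_tL^2_y}.
\]
\end{lemma}

\begin{proof}
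The first two terms of \eqref{X} are handled by Kato's argument \cite{Ka}. Suppose first that the data and $F_1$ vanish. The Laplace transform, Lemma \ref{res} and Plancherel's theorem give $\|\partial_tU\|_{L^2_tL^2(B)}\lesssim\|F_2\|_{L^2L^2}$. The energy identity
\[
\frac12\frac{d}{dt}\int\big(\rho|\partial_tU|^2+|\nabla U|^2\big)=\int F_2\cdot\partial_tU
\]
then bounds the energy. The same holds backward in time.

Now let $U$ be a solution without sources, and let $h\in L^2([0,T_*]\times B)$. Then $\iint h\cdot\partial_tU$ equals, up to sign, the energy pairing at $t=0$ of $U$ with the solution that has source $h$ and vanishes at $t=T_*$. Hence $\|\partial_tU\|_{L^2_tL^2(B)}\lesssim\|\partial U(0)\|$. Duhamel's formula and Minkowski's inequality take care of $F_1$.

For the last term of \eqref{X} we use the ghost weight of \cite{Al}. We may assume $T>T_1$. Let $q=q(r-t)$, where $q'(s)=\la s\ra^{-6/5}$, so that $q$ is bounded. With $e=\frac12|\partial U|^2$,
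\[
\partial_t(e^qe)-\partial_j(e^q\partial_tU\cdot\partial_jU)+\tfrac12e^qq'|\bp U|^2=e^q\,\Box U\cdot\partial_tU .
\]
Multiply by a cutoff in $r/T$ that vanishes for $r\le T/8$ and equals $1$ for $r\ge T/4$, and integrate over $\mathcal I_T\times\R^2$. The derivative of the cutoff is $O(1/T)$, so it contributes $O(\sup_t\|\partial U\|^2)$. On the support of the cutoff, $\Box U=F_1-\nabla\pi$. By \eqref{p2}, its norm in $L^1(\mathcal I_T;L^2(r\ge T/8))$ is
\[
\lesssim\|F_1\|_{L^1L^2}+\|F_2\|_{L^2L^2}+\sup_t\|\nabla U\| .\qedhere
\]
\end{proof}

This is the only place where \eqref{H} is used in the proof of Theorem \ref{T1}.

\section{Weighted $L^2$ Estimate}

In Sections 6--8, $Y$ solves \eqref{main} on $[0,T_*]$ and satisfies the bootstrap assumption
\begin{equation}\label{boot}
\cE:=\sum_{|I|\le N}\big(\|Y_I\|_{\cX}+\|\partial Y_I\|_{\cX}\big)\le\eta ,
\end{equation}
where $\eta$ is small. All times $t$ and $T$ lie in $[0,T_*]$. For $t\le T_1$ the weights below are bounded, and the estimates follow from the same arguments with Sobolev's inequality in place of decay. So we write the proofs for large times.

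\begin{lemma}\label{wl2}
For $|I|\le N-2$,
\[
\la t\ra\|f_I\|+\|d\,\partial^2Y_I\|+\la t\ra\|\bp\partial Y_I\|_{L^2(r\ge t/2)}\lesssim\eta .
\]
\end{lemma}

\begin{proof}
Let $\phi=t\sum_{|I|\le N-2}\|f_I\|$. All words in this proof have length at most $N-2$. The identity
\begin{equation}\label{scal}
t\partial_t^2Y_J=\partial_t(SY_J-Y_J)-y\cdot\partial_t\nabla Y_J
\end{equation}
shows that $t\|\partial_t^2Y_J\|_{L^2(B)}\lesssim\eta$. By \eqref{box}, $t\|\Box Y_J\|\lesssim\eta+\phi$. Then \eqref{c3} and \eqref{c2} give
\begin{equation}\label{w1}
\|d\,\partial^2Y_J\|+t\|\bp\partial Y_J\|_{L^2(r\ge t/2)}\lesssim\eta+\phi .
\end{equation}
The second inequality in \eqref{c1} and the first in \eqref{c4} now give
\begin{equation}\label{w2}
\sup_{r\ge t/2}\|\bp Y_J(r\,\cdot)\|_{L^2(S^1)}\lesssim t^{-1}(\eta+\phi).
\end{equation}

Apply $\tG^I$ to \eqref{id2}. The linear term has norm $\lesssim\eta/t$. Since $\|\partial Y_J\|_{L^\infty}\lesssim\eta$, the terms containing a factor $f$ or $a\partial_t^2Y$ have norm $\lesssim\eta(\eta+\phi)/t$. It remains to consider the null forms $Q(\nabla Y_J,Y_L)$.

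On $r\le t/2$ we have $d\sim t$, so \eqref{w1} bounds them by $\eta(\eta+\phi)/t$ in $L^2$. On $r\ge t/2$ they are
\[
\lesssim|\bp\nabla Y_J||\partial Y_L|+|\partial^2Y_J||\bp Y_L| .
\]
We use \eqref{w1} for the first product. For the second we use \eqref{w2}, together with
\[
\big\|\sup_{S^1}|\partial^2Y_J|\big\|_{L^2(r\,dr)}\lesssim\|\partial^2Y_J\|+\|\Omega\partial^2Y_J\|\lesssim\eta .
\]
Altogether $\phi\lesssim\eta+\eta(\eta+\phi)$. Hence $\phi\lesssim\eta$, and \eqref{w1} finishes the proof.
\end{proof}

\begin{lemma}\label{pw}
For $|I|\le N-4$ we have $|f_I|\lesssim\eta\la t\ra^{-1}$, and
\begin{align}
|\partial Y_I|&\lesssim\eta\la t\ra^{-1/2}d^{-1/2},&|\bp Y_I|&\lesssim\eta\la t\ra^{-1}&&(r\ge t/2),\label{ext}\\
|\partial Y_I|&\lesssim\eta\la t\ra^{-1}\log(2+t),&|\partial^2Y_I|&\lesssim\eta\la t\ra^{-1}&&(r\le t/2).\label{int}
\end{align}
In particular $\|\partial Y_I\|_{L^\infty}\lesssim\eta\la t\ra^{-1/2}$.
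\end{lemma}

\begin{proof}
The bounds for $f_I$ and $\partial^2Y_I$ follow from Lemma \ref{wl2} and the local embedding $H^2\subset L^\infty$. The bounds \eqref{ext} follow from \eqref{c4}, Lemma \ref{wl2}, \eqref{w2} and the embedding $H^1(S^1)\subset L^\infty(S^1)$. For the first bound in \eqref{int}, apply \eqref{c5} to $\partial Y_I$ multiplied by a cutoff in $r/t$ supported in $r\le3t/4$.
\end{proof}

\section{Bound for the Pressure Gradient}

Since $f=-A^T\nabla p$, it is enough to estimate $f$. Put
\[
\Phi(T)=\sum_{|I|\le N}\big(\|f_I\|_T+\|\partial f_I\|_T\big).
\]
In a null term or a source term, one of the two words has length at most $N/2$. Note that $N/2+1\le N-6$.

\begin{lemma}\label{quad}
A null term $\mathcal N$ and a source term $\mathcal S$ satisfy
\[
\|\mathcal N(t)\|\lesssim\eta^2\la t\ra^{-1/2},\qquad \|\mathcal N\|_T\lesssim\eta^2\la T\ra^{-2/5},\qquad \|\mathcal S\|_T\lesssim\eta\big(\eta+\Phi(T)\big)\la T\ra^{-1/2}.
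\]
\end{lemma}

\begin{proof}
Each summand of $\mathcal N$ is a bounded multiple of some $Q(Y_J,Z)$, with $|J|\le N/2+1$ and $\|Z\|_{\cX}\le\eta$. The first bound follows from Lemma \ref{pw}. That lemma and \eqref{c1} also give
\[
|Q(Y_J,Z)|\lesssim\eta\la t\ra^{-1}\log(2+t)|\partial Z|+\eta\la t\ra^{-2/5}\mathbf 1_{t/2\le r\le2t}\la t-r\ra^{-3/5}|\bp Z| ,
\]
which yields the second bound.

Consider a product $\partial^iY_J\cdot g_L$. If $|J|\le N/2$, use $|\partial^iY_J|\lesssim\eta\la t\ra^{-1/2}$ and $\|g_L\|_T\lesssim\eta+\Phi(T)$. For $g_L=b\,\partial_t\partial Y_L$, the latter is part of \eqref{boot}. If $|L|\le N/2$, use $\|\partial^iY_J\|\le\eta$ and $|g_L|\lesssim\eta\la t\ra^{-1}$.
\end{proof}

\begin{lemma}\label{press}
We have $\Phi(T)\lesssim\eta$. Moreover,
\begin{align}
\big\|\mathbf 1_{r\ge T/8}(f_I,\partial f_I)\big\|_T&\lesssim\eta T^{-2/5}&&(|I|\le N,\ T>T_1),\label{f2}\\
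\int_{\mathcal I_T}\|f_I\|_{L^\infty}\,dt&\lesssim\eta\la T\ra^{-1/4}&&(|I|\le N-6).\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Let $|I|\le N$, and abbreviate $\theta=\eta(\eta+\Phi(T))\la T\ra^{-2/5}$. By \eqref{id2} and Lemma \ref{quad},
\begin{equation}\label{f4}
\|f_I-\QQ h\|_T\lesssim\theta,\qquad h=\tG^I(a\partial_t^2Y).
\end{equation}
The function $h$ is supported in $B$, and $\|h\|_T\lesssim\eta$ by \eqref{box} and \eqref{boot}. Hence $\|f_I\|_T\lesssim\eta+\theta$.

Differentiating \eqref{id2} would lose a derivative. To estimate $\partial_\alpha f$ we use instead the divergence-free field $W=\partial_\alpha Y+K_\alpha$. By \eqref{id1} and \eqref{id3},
\[
\cP W+\nabla\partial_\alpha p=\cP K_\alpha-\partial_\alpha(\nabla Y^Tf)-(\partial_\alpha\rho)\partial_t^2Y .
\]
By \eqref{comm}, $\Gamma^IW$ solves \eqref{lin} with $\nabla\pi=\tG^I\nabla\partial_\alpha p$ and
\[
F_1=\tG^I\big(\cP K_\alpha-\partial_\alpha(\nabla Y^Tf)\big),\qquad
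F_2=\sum_{|J|\le|I|}b_J\partial_t\Gamma^JW-\tG^I\big((\partial_\alpha\rho)\partial_t^2Y\big).
\]
Lemma \ref{quad} and \eqref{boot} give
\[
\|F_1\|_T\lesssim\theta,\qquad \|F_2\|_T+\sup_t\|\nabla\Gamma^IW\|\lesssim\eta .
\]

Up to a null term, $\curl\Gamma^IW$ is a combination of the functions $\partial_t\curl Y_J$ and $\nabla\curl Y_J$ with $|J|\le N$. The former are bounded in $L^2(\mathcal I_T\times B)$ by \eqref{boot}. For the latter,
\[
\nabla^\perp\curl Y_J=\Delta Y_J-\nabla\dv Y_J=\partial_t^2Y_J-\Box Y_J-\nabla\dv Y_J .
\]
The last summand is a null term, and \eqref{box} and \eqref{f4} control $\Box Y_J$. So $\|\mathbf 1_B\curl\Gamma^IW\|_T\lesssim\eta+\theta$, and \eqref{p1} gives $\|\nabla\pi\|_T\lesssim\eta+\theta$. By \eqref{id1},
\begin{equation}\label{f5}
\|\tG^I\partial_\alpha f+\nabla\pi\|_T=\|\tG^I\partial_\alpha(\nabla Y^Tf)\|_T\lesssim\theta .
\end{equation}
Summing over $I$ and $\alpha$, we find $\Phi\lesssim\eta+\eta(\eta+\Phi)$. Therefore $\Phi\lesssim\eta$ and $\theta\lesssim\eta^2\la T\ra^{-2/5}$.

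The bound \eqref{f2} for $f_I$ follows from \eqref{f4} and \eqref{c6}. For $\partial f_I$ it follows from \eqref{f5} and \eqref{p2} with $R=T/8$.

For \eqref{f3} we use the embedding $W^{1,4}\subset L^\infty$ and estimate $f_J$ in $L^4$ for $|J|\le N-5$. The projections in \eqref{id2} are bounded on $L^4$. By \eqref{scal} and the embedding $H^1(B)\subset L^4(B)$, the linear term is bounded by
\[
t^{-1}\sum_{|L|\le N}\|\partial_tY_L\|_{L^2(B)} .
\]
The integral of this over $\mathcal I_T$ is $\lesssim\eta T^{-1/2}$. By Lemma \ref{pw} and \eqref{c1}, each quadratic term is pointwise
\[
\lesssim\eta t^{-1}\sum_{|L|\le N-4}|\partial Y_L| .
\]
Interpolating between $L^2$ and $L^\infty$ gives $\|\partial Y_L\|_{L^4}\lesssim\eta t^{-1/4}$. So these terms contribute $\lesssim\eta^2T^{-1/4}$.
\end{proof}

\section{Energy Estimate with a Localized Good Unknown}

We now prove that \eqref{boot} and $E_N^{1/2}(0)\le\epsilon$ imply
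\begin{equation}\label{goal}
\cE\lesssim\epsilon+\eta^2 .
\end{equation}
The interval $[0,T_*]$ is covered by the blocks $\mathcal I_T$ with $T=2^{-j}T_*$, stopping at the first $T\le T_1$. Summing over these blocks, Lemmas \ref{quad} and \ref{press} show that null terms and source terms satisfy
\begin{equation}\label{sum}
\|\mathcal N\|_{L^\infty_tL^2_y}+\|\mathcal N\|_{L^2_tL^2_y}+\|\mathcal S\|_{L^2_tL^2_y}\lesssim\eta^2 .
\end{equation}

\subsection{The cubic terms}

We claim that, for $|I|\le N$,
\begin{equation}\label{cubic}
\|\tG^I(\nabla Y^Tf)\|_{L^1_tL^2_y}+\|\tG^I\partial(\nabla Y^Tf)\|_{L^1_tL^2_y}\lesssim\eta^2 .
\end{equation}
These expressions are sums of products $\partial^iY_J\cdot g_L$, with $i\in\{1,2\}$ and $g_L=f_L$ or $\partial f_L$. We estimate such a product in $L^1(\mathcal I_T;L^2)$. For $T\le T_1$ it is $\lesssim\eta^2$ by Lemma \ref{quad}, so let $T>T_1$.

If $|L|\le N/2$, then \eqref{f3} gives the bound $\eta^2T^{-1/4}$. Suppose instead that $|J|\le N/2$. On $r\le t/2$, \eqref{int} and $\Phi\lesssim\eta$ give
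\[
\eta T^{-1}\log T\cdot T^{1/2}\cdot\eta .
\]
On $r\ge t/2$, \eqref{ext} and \eqref{f2} give
\[
\eta T^{-1/2}\cdot T^{1/2}\cdot\eta T^{-2/5}.
\]
All three bounds are summable over the blocks, which proves \eqref{cubic}.

\subsection{Estimate of $Y_I$}

By \eqref{id1}, $\QQ\partial_\alpha Y=-\QQ K_\alpha$. Hence $\partial\QQ Y_I$ and $\partial^2\QQ Y_I$ are projections of null terms. By \eqref{sum},
\begin{equation}\label{QY}
\|\QQ Y_I\|_{\cX}+\|\partial_t^2\QQ Y_I\|_{L^2_tL^2_y}\lesssim\eta^2 .
\end{equation}
Since $\Box\QQ Y_I$ is a gradient, \eqref{comm} and \eqref{id1} show that $U=\PP Y_I$ solves \eqref{lin} with
\begin{equation}\label{low}
F_1=-\tG^I(\nabla Y^Tf),\qquad F_2=-a\partial_t^2\QQ Y_I+\sum_{|J|\le|I|,\ n(J)<n(I)}b_J\partial_tY_J .
\end{equation}
Lemma \ref{led}, \eqref{cubic} and \eqref{QY} give
\[
\|Y_I\|_{\cX}\lesssim\epsilon+\eta^2+\sum_{|J|\le|I|,\ n(J)<n(I)}\|Y_J\|_{\cX}.
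\]
Induction on $n(I)$ yields $\|Y_I\|_{\cX}\lesssim\epsilon+\eta^2$ for $|I|\le N$.

\subsection{Estimate of $\partial Y_I$}

Let $Z_{\alpha,I}=\Gamma^I\partial_\alpha Y$ with $|I|\le N$. The previous argument does not apply to this field, because $a\partial_t^2\QQ Z_{\alpha,I}$ contains third derivatives of $Y_I$. Write $Z=Z_{\alpha,I}$ and $K=K_{\alpha,I}$, and define
\begin{equation}\label{good}
U=\PP(Z+\chi K)=Z+\chi K+\QQ\big((1-\chi)K\big).
\end{equation}
The second equality holds because $Z+K$ is divergence free. Both $K$ and $\partial K$ are null terms, so $\|U-Z\|_{\cX}\lesssim\eta^2$ by \eqref{sum}.

The field $\Box\QQ((1-\chi)K)$ is a gradient. Therefore, by \eqref{comm}, \eqref{id3} and \eqref{id1}, $U$ solves \eqref{lin} with
\[
F_1=-\tG^I\partial_\alpha(\nabla Y^Tf),\qquad F_2=F_2'+F_2'',
\]
where
\begin{align*}
F_2'&=\sum_{|J|\le|I|,\ n(J)<n(I)}b_J\partial_tZ_{\alpha,J}-\tG^I\big((\partial_\alpha\rho)\partial_t^2Y\big),\\
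F_2''&=\chi\cP K-2\nabla\chi\cdot\nabla K-(\Delta\chi)K+a\,\QQ\big((1-\chi)\partial_t^2K\big).
\end{align*}

On the support of $1-\chi$ we have $\rho=1$, so $\partial_t^2K=\cP K+\Delta K$ there. The supports of $a$ and $1-\chi$ are a positive distance apart. Hence we may integrate by parts against the kernel of $\QQ$, which gives
\[
\|a\,\QQ((1-\chi)\Delta K)\|\lesssim\|K\| .
\]
Thus $\|F_2''\|\lesssim\|\cP K\|+\|\nabla K\|+\|K\|$. Since $\cP K$ is a sum of null terms and source terms, \eqref{sum} gives $\|F_2''\|_{L^2L^2}\lesssim\eta^2$.

The last term of $F_2'$ vanishes if $\alpha=0$. If $\alpha\ne0$, it has the form $\sum_{|J|\le|I|}b_J\partial_tZ_{0,J}$. Lemma \ref{led} and \eqref{cubic} now give
\[
\|Z_{\alpha,I}\|_{\cX}\lesssim\epsilon+\eta^2+\sum_{|J|\le|I|,\ n(J)<n(I)}\|Z_{\alpha,J}\|_{\cX}+\mathbf 1_{\alpha\ne0}\sum_{|J|\le|I|}\|Z_{0,J}\|_{\cX}.
\]
We argue by induction on $n(I)$, first for $\alpha=0$ and then for $\alpha=1,2$. This yields $\|Z_{\alpha,I}\|_{\cX}\lesssim\epsilon+\eta^2$. Each $\partial Y_I$ is a linear combination of these fields, so \eqref{goal} is proved.

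\subsection{Conclusion}

The quantity $\cE$ is continuous in $T_*$, and it is $\lesssim\epsilon$ at $T_*=0$. Take $\eta=C_1\epsilon$ with $C_1$ large, and then $\epsilon_0$ small. Then \eqref{goal} improves \eqref{boot} to $\cE\le\eta/2$. So the solution is global, and $E_N^{1/2}(t)\lesssim\epsilon$ for all $t\ge0$. The pointwise decay is contained in Lemma \ref{pw}.

It remains to prove scattering. By \eqref{low} with $I$ empty,
\[
\Box\PP Y=-\PP(\nabla Y^Tf)-\PP(a\partial_t^2Y).
\]
Here $\nabla Y^Tf\in L^1_tL^2_y$ and $a\partial_t^2Y\in L^2_tL^2(B)$ on $[0,\infty)$. Apply Lemma \ref{led}, with density $1$, on intervals $[t_1,t_2]$ with $t_1\to\infty$. It shows that the Cauchy data of $\PP Y$, pulled back by the free wave group, converge in the energy space. The limit defines $Y^+$. Since $\|\partial\QQ Y(t)\|\lesssim\eta^2\la t\ra^{-1/2}$, Theorem \ref{T1} follows. \qed

\section{Densities with Trapped Rays}

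We prove Theorem \ref{T2} by testing the energy bound on Gaussian beams. For this way of ruling out decay estimates, see \cite{Ra,Sb}. Suppose that a geodesic of $\rho|dy|^2$ stays in a compact subset of an open ball $B'$, and that the energy bound holds with some $\epsilon_0$ and $M$.

Let $U_0,U_1\in C_c^\infty$ be divergence free, and let $X^\delta$ be the flow of $U_0$ at time $\delta$. For small $\delta$ the data
\[
Y_0=X^\delta-y,\qquad Y_1=\delta(\nabla X^\delta)U_1
\]
are admissible. Divide the corresponding solutions by $\delta$ and let $\delta\to0$. The nonlinear terms disappear in the limit. By weak lower semicontinuity, the solution of
\[
\cP U+\nabla\pi=0,\qquad\dv U=0
\]
with data $(U_0,U_1)$ satisfies $E_N[U](t)\le M^2E_N[U](0)$. This extends to complex data.

Let $V=\partial_t^{N+1}U$. Then $t\partial_tV=SV-y\cdot\nabla V$ and $SV=\partial_t^2S\partial_t^{N-1}U-2V$. Hence
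\begin{equation}\label{trap}
t\,\|\partial_t^{N+2}U(t)\|_{L^2(B')}\le C\,E_N^{1/2}[U](0),
\end{equation}
with $C$ independent of $t$ and of the data.

For $U=\nabla^\perp\psi$, the curl of the linear equation is
\[
\dv(\rho\nabla\partial_t^2\psi)-\Delta^2\psi=0 .
\]
Its principal symbol $|\xi|^2(\rho\tau^2-|\xi|^2)$ is real and has simple zeros on the cone $\rho\tau^2=|\xi|^2\ne0$. The corresponding rays are the geodesics of $\rho|dy|^2$.

Fix $t$. The Gaussian beam construction \cite{Ra} gives approximate solutions $\psi_\lambda$ on $[0,t]$ with frequency $\lambda$, supported in $B'$ and concentrated along the trapped ray. The error, with any fixed number of its derivatives, is smaller than any prescribed power of $\lambda^{-1}$. The same is then true of $\PP\cP\nabla^\perp\psi_\lambda$, because $\cP\nabla^\perp\psi_\lambda$ has compact support and its curl is this error. By energy estimates, the exact solution $U_\lambda$ with the same Cauchy data agrees with $\nabla^\perp\psi_\lambda$ up to negligible terms.

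Normalize its conserved energy to $1$. To leading order in $\lambda$, the energy of a beam is divided equally between its kinetic and potential parts. Also, each time derivative multiplies the beam by a factor of modulus $|\tau|\lambda$, and we may take $|\tau|=1$, since $\tau$ is constant along the ray. So, as $\lambda\to\infty$,
\[
\liminf\lambda^{-N-1}\|\partial_t^{N+2}U_\lambda(t)\|_{L^2(B')}\ge c,\qquad \limsup\lambda^{-N-1}E_N^{1/2}[U_\lambda](0)\le C',
\]
where $c>0$ and $C'$ do not depend on $t$. This contradicts \eqref{trap} when $t$ is large.

Finally, suppose that $\rho$ is radial and \eqref{H} fails. The function $2\rho+r\rho'$ is positive at $r=0$, so it vanishes at some $r_0>0$. Then $(r^2\rho)'(r_0)=0$, and the circle $r=r_0$ is a closed geodesic. Together with Theorem \ref{T1}, this proves the last assertion of Theorem \ref{T2}. \qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001), 597--618.

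\bibitem{Cai} Y. Cai, Uniform bound of the highest-order energy of the 2D incompressible elastodynamics, arXiv:2010.08718.

\bibitem{CY} X. Cui and S. Yin, Global existence of inhomogeneous incompressible isotropic elastodynamics in three dimensions, \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem{Eb} D. G. Ebin, Global solutions of the equations of elastodynamics of incompressible neo-Hookean materials, \emph{Proc. Natl. Acad. Sci. USA} 90 (1993), 3802--3805.

\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for quasilinear wave equations in three space dimensions, \emph{J. Amer. Math. Soc.} 17 (2004), 109--153.

\bibitem{KS} S. Klainerman and T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, \emph{Comm. Pure Appl. Math.} 49 (1996), 307--321.

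\bibitem{Lei} Z. Lei, Global well-posedness of incompressible elastodynamics in two dimensions, \emph{Comm. Pure Appl. Math.} 69 (2016), 2072--2106.

\bibitem{LSZ} Z. Lei, T. C. Sideris and Y. Zhou, Almost global existence for 2-D incompressible isotropic elastodynamics, \emph{Trans. Amer. Math. Soc.} 367 (2015), 8175--8197.

\bibitem{LW} Z. Lei and F. Wang, Uniform bound of the highest energy for the three dimensional incompressible elastodynamics, \emph{Arch. Ration. Mech. Anal.} 216 (2015), 593--622.

\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981), 391--408.

\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982, 206--248.

\bibitem{Sb} J. Sbierski, Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes, \emph{Anal. PDE} 8 (2015), 1379--1420.

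\bibitem{ST1} T. C. Sideris and B. Thomases, Global existence for three-dimensional incompressible isotropic elastodynamics via the incompressible limit, \emph{Comm. Pure Appl. Math.} 58 (2005), 750--788.

\bibitem{ST2} T. C. Sideris and B. Thomases, Global existence for three-dimensional incompressible isotropic elastodynamics, \emph{Comm. Pure Appl. Math.} 60 (2007), 1707--1730.

\bibitem{Wa} X. Wang, Global existence for the 2D incompressible isotropic elastodynamics for small initial data, \emph{Ann. Henri Poincar\'e} 18 (2017), 1213--1267.

\bibitem{Yin} S. Yin, Global existence for a model of inhomogeneous incompressible elastodynamics in 2D, \emph{J. Differential Equations} 260 (2016).

\bibitem{YC} S. Yin and X. Cui, Long-time existence of nonlinear inhomogeneous compressible elastic waves, arXiv:1707.00504.

\end{thebibliography}

\end{document}
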